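\documentclass[10pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\alph*)}
\numberwithin{equation}{section}

\newcommand{\Asup}{\mathcal{A}_{\sup}}
\newcommand{\Anosup}{\mathcal{A}_{no\sup}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EO}{\mathbb{E}_{\F_0}}
\newcommand{\PO}{\mathbb{P}_{\F_0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pF}{_{p,\F_0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the sharp convex stochastic\\ Bihari-LaSalle inequality}
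\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Geiss's convex generalizations of the stochastic Gronwall inequalities, with and without running supremum. It covers c\`adl\`ag local martingales and predictable integrators with jumps, and it yields the sharp constants.

The convex function is replaced by its tangent lines along the path. This produces a predictable non-increasing integrating factor, which Lenglart's stopping argument can carry as a weight. The product rule and optional stopping then suffice, in place of the Snell envelope, the Doob-Meyer decomposition, the time change and the nonlinear It\^o formula of the original proof. The differentiability assumption of the theorem turns out to be unnecessary.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60G44, 60E15, 60H10, 34K50

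\tableofcontents

\section{Introduction}

In this article we simplify the proof of the convex stochastic Bihari-LaSalle inequality of Geiss \cite[Theorem 3.1]{GeissConvex}. It concerns a non-negative process $X$, with running supremum $X^*$, for which one of the inequalities
\begin{align}
X_t &\leq \int_{(0,t]} \eta(X^*_{s-}) \dd A_s + M_t + H_t, \label{eq:sup}\\
X_t &\leq \int_{(0,t]} \eta(X_{s-}) \dd A_s + M_t + H_t \label{eq:nosup}
\end{align}
holds. The processes $A$ and $H$ are non-decreasing and $M$ is a local martingale. The aim is to control $X^*$ by $A$ and $H$ alone. For convex $\eta$, bounds of this kind give exponential moments of solutions to path-dependent SDEs \cite[Section 6]{GeissConvex}.

\bigskip
\textbf{Results in the literature on the linear case:}
For $\eta(x)=x$, moments of $X^*$ of order $p\in(0,1)$ were estimated under \eqref{eq:sup} by von Renesse and Scheutzow \cite{RenesseScheutzow} and by Mehri and Scheutzow \cite{MehriScheutzow}. The latter use Lenglart's domination inequality \cite{Lenglart}. Under \eqref{eq:nosup}, such estimates go back to Scheutzow \cite{Scheutzow}. They were extended to c\`adl\`ag martingales by Xie and Zhang \cite{XieZhang} and to discrete time by Kruse and Scheutzow \cite{KruseScheutzow}.

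\bigskip
\textbf{Results in the literature on the nonlinear case:}
Let $G$ be a primitive of $1/\eta$ and write $\Phi(x,a)=G^{-1}(G(x)-a)$. If $M=0$, the inequality of Bihari \cite{Bihari} and LaSalle \cite{LaSalle} reads $\Phi(X_t,A_t)\leq H_t$. Geiss proved that, under a convexity assumption on $\eta$ and for predictable $H$, \eqref{eq:sup} implies
\[
\E\Big[\Phi\Big(X_T^*,\frac{A_T}{1-p}\Big)^p\Big]\leq \frac{p^{-p}}{1-p}\,\E[H_T^p],\qquad p\in(0,1),
\]
and that both constants are optimal. Her theorem also contains two variants for non-predictable $H$, as well as stronger moment and tail estimates under \eqref{eq:nosup}. Concave $\eta$ is treated in \cite{GeissConcave}.

The proof in \cite{GeissConvex}, the only one we know of, begins with a Lenglart type estimate. This shows that $(X^*)^p$ satisfies an inequality of the form \eqref{eq:nosup} in expectation. The Snell envelope and the Doob-Meyer decomposition turn it into a pathwise inequality, to which It\^o's formula is applied. That computation is done for continuous $A$. The jumps of $A$ are removed by a time change, which requires the construction of a new filtration.

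\bigskip
\textbf{Results of this article:}
We prove the whole theorem from two lemmas. The first states that for convex $\eta$ and \emph{every} semimartingale $Y$ with values in the domain of $\eta$, there is a predictable non-increasing process $K$ with values in $(0,1]$ such that
\[
\Phi(Y_t,A_t)\leq Y_0+\int_{(0,t]} K_s\,\big(\mathrm{d}Y_s-\eta(Y_{s-})\dd A_s\big).
\]
Jumps of $A$ need no separate treatment. Since the lemma assumes no inequality for $Y$, it can be applied to $(X^*)^p$ \emph{before} expectations are taken, and so there is no need to return from an estimate in expectation to a pathwise one. The second lemma is a Lenglart type estimate which includes the weight $K$. When the two are combined, the integrals with respect to $A$ cancel exactly.

\bigskip
\textbf{Origin of the ideas:}
The theorem is due to Geiss. So is the observation that $(X^*)^p$ is governed by the function $\eta_p$ of \eqref{eq:etap} below. For $K\equiv1$, our second lemma is essentially \cite[Lemma 4.5]{GeissConvex}, integrated as in the proof of her theorem; that argument builds on Lenglart \cite{Lenglart} and Pratelli \cite{Pratelli}. Integrating factors are the usual tool for \eqref{eq:nosup} with linear $\eta$, see \cite{Scheutzow,XieZhang,KruseScheutzow}. Comparing a convex differential equation with its tangent linear equations is the quasilinearization of Bellman and Kalaba \cite{Kalaba,BellmanKalaba}. Our contribution is to linearize along the random path and to carry the resulting factor through Lenglart's argument.

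\section{Notation, assumptions and overview}

Throughout, $(\Omega,\F,\PP,(\F_t)_{t\geq0})$ is a filtered probability space with the usual conditions.

\subsection{Assumptions}

We keep the setting of \cite{GeissConvex}.

\begin{defi}[Assumptions $\Asup$ and $\Anosup$]\label{def:A}
Fix $c_0\geq0$ and suppose that
\begin{itemize}[noitemsep]
\item $\eta\colon[c_0,\infty)\to[0,\infty)$ is continuous, non-decreasing and positive on $(c_0,\infty)$,
\item $X$ is adapted and right-continuous, with values in $[c_0,\infty)$,
\item $A$ is predictable, c\`adl\`ag and non-decreasing, and $A_0=0$,
\item $H$ is adapted, c\`adl\`ag, non-decreasing and non-negative,
\item $M$ is a c\`adl\`ag local martingale, and $M_0=0$.
\end{itemize}
Assumption $\Asup$ means that \eqref{eq:sup} holds a.s.\ for each $t\geq0$. Assumption $\Anosup$ means that $X$ is c\`adl\`ag and \eqref{eq:nosup} holds a.s.\ for each $t\geq0$.
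\end{defi}

Here $X_t^*=\sup_{s\leq t}X_s$ and $X^*_{t-}=\sup_{s<t}X_s$. Under $\Asup$ these could a priori be infinite, and functions are extended to $\infty$ by their monotone limits. Both sides of \eqref{eq:sup} and \eqref{eq:nosup} are finite and right-continuous at every $t$ with $X_t^*<\infty$. Hence, outside one null set, the assumed inequality holds at all such $t$.

Some estimates require the additional condition
\begin{equation}\label{eq:P}
H\text{ is predictable, or }\Delta M\geq0. \tag{P}
\end{equation}

\subsection{Notation and constants}\label{subsec:notation}

\textbf{Constants and quasinorms:} For $p\in(0,1)$ let
\[
\beta=(1-p)^{-1},\qquad \alpha_1=(1-p)^{-1/p},\qquad \alpha_2=p^{-1}.
\]
We write $\EO$ and $\PO$ for conditioning on $\F_0$, and $\|\xi\|_{q,\F_0}=\EO[|\xi|^q]^{1/q}\in[0,\infty]$. The symbol $\int_0^t$ stands for $\int_{(0,t]}$, and $Y_-$ is the process of left limits of $Y$.

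\medskip\noindent
\textbf{Functions:} Call $\varphi\colon[b,\infty)\to[0,\infty)$, where $b\geq0$, \emph{admissible} if it is convex and vanishes exactly at $b$. Such a function is continuous and increasing. Its right derivative $\varphi'$ is finite, non-negative and non-decreasing, and
\begin{equation}\label{eq:tangent}
\varphi(y)\geq\varphi(x)+\varphi'(x)(y-x)\qquad\text{for all }x,y\geq b.
\end{equation}
Taking $y=b$ gives $\varphi(x)\leq(x-b)\varphi'(x)$. Therefore a primitive $G_\varphi$ of $1/\varphi$ on $(b,\infty)$ tends to $-\infty$ at $b$, and
\[
\Phi_\varphi(x,a):=G_\varphi^{-1}(G_\varphi(x)-a),\qquad \Phi_\varphi(b,a):=b,
\]
is well-defined for $x\geq b$ and $a\geq0$. It does not depend on the choice of primitive. It is continuous, strictly increasing in $x$ and non-increasing in $a$, and it satisfies
\begin{equation}\label{eq:flow}
\partial_a\Phi_\varphi=-\varphi(\Phi_\varphi),\qquad \Phi_\varphi(x,0)=x.
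\end{equation}
We abbreviate $G=G_\eta$ and $\Phi=\Phi_\eta$. Define $\eta_p$ on $[c_0^p,\infty)$ by
\begin{equation}\label{eq:etap}
\eta_p(x^p)=p\beta\,x^{p-1}\eta(x),
\end{equation}
with the value at $c_0^p$ understood as a limit. Suppose that $\eta_p$ is admissible. Then $\eta(c_0)=0$, so \eqref{eq:etap} also holds at $x=c_0$, with the convention $\infty\cdot0=0$. By substitution we may take $G_{\eta_p}(x^p)=(1-p)G(x)$. Thus $\Phi$ is again well-defined, has the properties listed above, and
\begin{equation}\label{eq:conj}
\Phi_{\eta_p}(x^p,a)=\Phi(x,\beta a)^p.
\end{equation}

\subsection{Overview of the proof}

The following table compares the two proofs. No result of \cite{GeissConvex} is used in ours.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3.9cm}|p{5.2cm}|p{4.1cm}|}
\hline
Step & In \cite{GeissConvex} & Here\\ \hline
Removing the nonlinear term & It\^o's formula for $\Phi$ & Product rule (Lemma \ref{lem:lin})\\ \hline
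Removing the martingale & Lenglart type estimates \newline (Lemmas 4.5 and 4.7) & The same with a weight \newline (Lemma \ref{lem:Lenglart})\\ \hline
From expectations back to paths & Snell envelope and Doob-Meyer \newline (Corollary 4.4, Section 7.3) & Not needed\\ \hline
Jumps of $A$ & Time change and new filtration \newline (Lemma 4.8, Section 7.2) & Not needed\\ \hline
\end{tabular}
\end{center}

\section{Main results}

\begin{theorem}[Convex stochastic Bihari-LaSalle inequality]\label{thm:main}
Let $p\in(0,1)$ and $T\geq0$, and recall that $\Phi(x,a)=G^{-1}(G(x)-a)$.
\begin{enumerate}
\item Assume $\Asup$, and let $\eta_p$ be convex with $\eta_p(c_0^p)=0$. Then
\begin{equation}\label{eq:a}
\|\Phi(X_T^*,\beta A_T)\|\pF\leq
\begin{cases}
\alpha_1\alpha_2\|H_T\|\pF&\text{under \eqref{eq:P}},\\
\alpha_1\|H_T\|_{1,\F_0}&\text{in general}.
\end{cases}
\end{equation}
\item Assume $\Anosup$, and let $\eta$ be convex with $\eta(c_0)=0$. Put $S_t=\Phi(X_t,A_t)$. Then
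\begin{equation}\label{eq:b1}
\|\Phi(X_T^*,A_T)\|\pF\leq\|S_T^*\|\pF\leq
\begin{cases}
\alpha_1\alpha_2\|H_T\|\pF&\text{under \eqref{eq:P}},\\
\alpha_1\|H_T\|_{1,\F_0}&\text{in general}.
\end{cases}
\end{equation}
For $u,w>0$,
\begin{equation}\label{eq:b2}
\PO[S_T^*>u]\leq
\begin{cases}
u^{-1}\EO[H_T\wedge w]+\PO[H_T\geq w]&\text{under \eqref{eq:P}},\\
\big(u^{-1}\EO[H_T]\big)\wedge1&\text{in general}.
\end{cases}
\end{equation}
For $u>c_0$ and $w,R>0$,
\begin{equation}\label{eq:b3}
\PO[X_T^*>u]\leq\PO[A_T>R]+
\begin{cases}
\Phi(u,R)^{-1}\EO[H_T\wedge w]+\PO[H_T\geq w]&\text{under \eqref{eq:P}},\\
\big(\Phi(u,R)^{-1}\EO[H_T]\big)\wedge1&\text{in general}.
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.1]{GeissConvex} with fewer hypotheses. There $\eta_p$, respectively $\eta$, is also assumed to be $C^1$, and $H_T^p$, respectively $H_T$, to be integrable. The optimality of $\beta$, $\alpha_1$ and $\alpha_1\alpha_2$ is a separate result, which we do not reprove; see \cite[Theorems 3.6 and 3.9]{GeissConvex} and \cite{GeissScheutzow}.
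\end{remark}

\section{Proofs of the results of Section 3}

We use the product rule in the following form \cite[Proposition I.4.49]{JacodShiryaev}. If $V$ is a semimartingale and $K$ is a predictable c\`adl\`ag process of finite variation, then
\begin{equation}\label{eq:product}
K_tV_t=K_0V_0+\int_0^tK\dd V+\int_0^tV_-\dd K.
\end{equation}
For two c\`adl\`ag functions of finite variation, this is the usual integration by parts for Stieltjes integrals. Recall also that for bounded predictable $K$, the integral $\int K\dd M$ is a local martingale with jumps $K\Delta M$.

\subsection{Main lemma: Linearization along the path}

\begin{lemma}[Linearization]\label{lem:lin}
Let $\varphi$ be admissible on $[b,\infty)$, let $A$ be as in Definition \ref{def:A}, and let $Y$ be a semimartingale with values in $[b,\infty)$. There is a predictable c\`adl\`ag non-increasing process $K$ with values in $(0,1]$ such that $K_0=1$, $\mathrm{d}K=-K\varphi'(Y_-)\dd A$ and, a.s.\ for all $t\geq0$,
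\begin{equation}\label{eq:lin}
\Phi_\varphi(Y_t,A_t)\leq Y_0+\int_0^tK\dd Y-\int_0^tK\varphi(Y_-)\dd A.
\end{equation}
\end{lemma}

\begin{proof}
Put $k=\varphi'(Y_-)$ and $B=\int k\dd A$, let $B^c$ be the continuous part of $B$, and set
\[
K_t=\e^{-B^c_t}\prod_{s\leq t}(1+\Delta B_s)^{-1}.
\]
Then $K=K_-/(1+k\Delta A)$ is predictable, and $\mathrm{d}K=-Kk\dd A$. By \eqref{eq:product},
\begin{equation}\label{eq:KY}
K_tY_t=Y_0+\int_0^tK\dd Y-\int_0^tKkY_-\dd A.
\end{equation}

Now fix $\omega$ and $t$. We compare $Y$ with a path that has the same endpoint, namely
\[
y_s=\psi(A_s)\quad(0\leq s\leq t),\qquad\text{where }\psi(a)=\Phi_\varphi(Y_t,A_t-a).
\]
Thus $y_0=\Phi_\varphi(Y_t,A_t)$ and $y_t=Y_t$. By \eqref{eq:flow} we have $\psi'=\varphi(\psi)$, so $\psi$ is $C^1$, non-decreasing and convex. The chain rule gives $\mathrm{d}y\geq\psi'(A_-)\dd A=\varphi(y_-)\dd A$: the continuous parts agree, and the jumps are compared by the convexity of $\psi$. Together with \eqref{eq:tangent}, this yields
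\[
\mathrm{d}y-ky_-\dd A\geq\big(\varphi(y_-)-ky_-\big)\dd A\geq\big(\varphi(Y_-)-kY_-\big)\dd A.
\]
The path $y$ has finite variation, so we can integrate by parts for this fixed $\omega$; no adaptedness is needed. We obtain
\[
K_tY_t=K_ty_t=y_0+\int_0^tK\,(\mathrm{d}y-ky_-\dd A)\geq y_0+\int_0^tK\big(\varphi(Y_-)-kY_-\big)\dd A.
\]
Comparing with \eqref{eq:KY} proves \eqref{eq:lin}.
\end{proof}

\subsection{A weighted Lenglart type estimate}

Fix $T\geq0$ and $p\in(0,1)$. From now on, $h$ and $C$ are given by either line of
\begin{equation}\label{eq:hC}
\begin{aligned}
h(u)&=\EO[H_T\wedge w]+u\,\PO[H_T\geq w],&\quad C&=\alpha_1\alpha_2\|H_T\|\pF&\quad&\text{under \eqref{eq:P}},\\
h(u)&=\EO[H_T]\wedge u,& C&=\alpha_1\|H_T\|_{1,\F_0}&&\text{in general},
\end{aligned}
\end{equation}
where $w>0$ is arbitrary.

\begin{lemma}[Lenglart type estimate with a weight]\label{lem:Lenglart}
Let $M$ and $H$ be as in Definition \ref{def:A}. Let $I$ be adapted, c\`adl\`ag and non-decreasing with $I_0=0$, and let $X$ be adapted and right-continuous with
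\[
0\leq X\leq I+M+H.
\]
Let $K$ be predictable, c\`adl\`ag, non-increasing and non-negative with $K_0=1$. Put $\sigma_u=\inf\{t\geq0\mid X_t>u\}$ and $Z=(X^*)^p$. Then
\begin{align}
u\,\EO\big[K_{\sigma_u}\one_{\{X_T^*>u\}}\big]&\leq\EO\Big[\int_0^TK\one_{\{X_-^*\leq u\}}\dd I\Big]+h(u)\qquad\text{for all }u>0,\label{eq:weak}\\
\EO\Big[Z_0+\int_0^TK\dd Z\Big]&\leq\EO\Big[\int_0^TK\,p\beta\,(X_-^*)^{p-1}\dd I\Big]+C^p.\label{eq:strong}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: Truncation.} Fix $u>0$. We choose a local martingale $\bar M$ with $\bar M_0=0$ and an adapted c\`adl\`ag non-decreasing $\bar H\geq0$ such that
\begin{equation}\label{eq:V}
X\wedge u\leq V:=I+\bar M+\bar H.
\end{equation}
For the second line of \eqref{eq:hC}, take $\bar M=M$ and $\bar H=H$. For the first line, let $\tau=\inf\{t\geq0\mid H_t\geq w\}$ and
\[
\bar H=H\wedge w+u\one_{\{H\geq w\}},\qquad
\bar M_t=\begin{cases}\int_0^t\one_{\{H<w\}}\dd M&\text{if $H$ is predictable},\\ M_{t\wedge\tau}&\text{if }\Delta M\geq0.\end{cases}
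\]
For $t<\tau$ we have $V_t=I_t+M_t+H_t\geq X_t$. For $t\geq\tau$, both choices satisfy $\bar M_t\geq M_{\tau-}$, and hence
\[
V_t\geq(I+M+H)_{\tau-}+u\geq u,
\]
where left limits at time $0$ are read as $0$. This proves \eqref{eq:V}.

\smallskip
\textbf{Step 2: Stopping.} Since $V\geq0$ and $K\leq1$ is non-increasing, \eqref{eq:product} gives
\[
0\leq K_tV_t\leq\int_0^tK\dd I+\int_0^tK\dd\bar M+\bar H_t.
\]
Let $\rho=\sigma_u\wedge T$. Evaluate at $\rho\wedge\theta_j$, where $(\theta_j)$ localizes $\int K\dd\bar M$, and apply $\EO$. By Fatou's lemma,
\[
\EO[K_\rho V_\rho]\leq\EO\Big[\int_0^\rho K\dd I\Big]+\EO[\bar H_T].
\]
On $\{X_T^*>u\}$ we have $\rho=\sigma_u$ and $X_\rho\geq u$, so $V_\rho\geq u$. Also, $X^*_{s-}\leq u$ for $0<s\leq\rho$. This proves \eqref{eq:weak} with $\EO[\bar H_T]$ in place of $h(u)$. For the first line of \eqref{eq:hC} these two quantities are equal. For the second line, note in addition that the left-hand side of \eqref{eq:weak} is at most $u$.

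\smallskip
\textbf{Step 3: Integration over the levels.} Choose $w=pu$, multiply \eqref{eq:weak} by $pu^{p-2}$ and integrate over $u>0$, using Tonelli's theorem. We have $\sigma_u\leq t$ if $u<X_t^*$, and $\sigma_u>t$ if $u>X_t^*$. So $u\mapsto\sigma_u$ maps the measure $pu^{p-1}\dd u$ on $(0,X_T^*)$ to the measure $Z_0\delta_0+\mathrm{d}Z$ on $[0,T]$. This identifies the left-hand side of \eqref{eq:strong}. The right-hand side comes from the identities, valid for $x\geq0$,
\begin{gather*}
\int_0^\infty\one_{\{x\leq u\}}\,pu^{p-2}\dd u=p\beta x^{p-1},\qquad
\int_0^\infty(x\wedge u)\,pu^{p-2}\dd u=\beta x^p=(\alpha_1x)^p,\\
\int_0^\infty\big(x\wedge(pu)+u\one_{\{x\geq pu\}}\big)\,pu^{p-2}\dd u=(p\beta+1)(x/p)^p=(\alpha_1\alpha_2x)^p.\qedhere
\end{gather*}
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
Stopping all four processes at $\sigma_n=\inf\{t\geq0\mid X_t>n\}$ makes $X^*$ finite, preserves $\Asup$ and \eqref{eq:P}, and does not increase $C$. Moreover,
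\[
\Phi(X^*_{T\wedge\sigma_n},\beta A_{T\wedge\sigma_n})\geq\Phi(X^*_{T\wedge\sigma_n},\beta A_T)\uparrow\Phi(X_T^*,\beta A_T)\qquad\text{as }n\to\infty.
\]
By monotone convergence we may therefore assume that $X^*$ is finite and that $X^*_-\leq n$ holds $\mathrm{d}A$-almost everywhere.

The process $Z=(X^*)^p$ is adapted, c\`adl\`ag and non-decreasing, hence a semimartingale. Apply Lemma \ref{lem:lin} to $Z$ and $\eta_p$. By \eqref{eq:conj},
\[
\Phi(X_T^*,\beta A_T)^p+J\leq Z_0+\int_0^TK\dd Z,\qquad\text{where }J=\int_0^TK\eta_p(Z_-)\dd A.
\]
Apply Lemma \ref{lem:Lenglart} with this $K$ and with $I=\int\eta(X_-^*)\dd A$. By \eqref{eq:etap}, the integral on the right-hand side of \eqref{eq:strong} equals $J$. Hence
\[
\EO[\Phi(X_T^*,\beta A_T)^p]+\EO[J]\leq\EO[J]+C^p.
\]
Finally, $\eta_p(z)\leq z\eta_p'(z)$ gives $J\leq n^p\int_0^TK\eta_p'(Z_-)\dd A=n^p(1-K_T)\leq n^p$. So $\EO[J]$ can be cancelled, and \eqref{eq:a} follows.
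\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
Apply Lemma \ref{lem:lin} to $\eta$ and the right-hand side $Y$ of \eqref{eq:nosup}. Since $X\leq Y$, we have $\eta(X_-)\leq\eta(Y_-)$, and therefore
\[
0\leq S_t\leq\Phi(Y_t,A_t)\leq H_0+\int_0^tK\,(\mathrm{d}M+\mathrm{d}H)\leq\int_0^tK\dd M+H_t.
\]
The local martingale $\int K\dd M$ has no negative jumps if $M$ has none. Thus Lemma \ref{lem:Lenglart} applies to $S$, with $I=0$ and weight $1$. It gives \eqref{eq:b2} and the second inequality in \eqref{eq:b1}. The first inequality in \eqref{eq:b1} holds because $\Phi(X_T^*,A_T)=\sup_{t\leq T}\Phi(X_t,A_T)\leq S_T^*$. The same bound shows that $S_T^*>\Phi(u,R)$ on $\{X_T^*>u,\ A_T\leq R\}$. So \eqref{eq:b3} follows from \eqref{eq:b2} at the level $\Phi(u,R)>0$.
\end{proof}

\section{Special case: Stochastic Gronwall inequalities}

For $\eta(x)=x$ we have $\Phi(x,a)=\e^{-a}x$, and Theorem \ref{thm:main} gives the sharp stochastic Gronwall inequalities of \cite[Corollaries 5.2 and 5.4]{GeissConvex}. When $A$ jumps, the proof gives slightly more. For non-decreasing c\`adl\`ag $B$ with $B_0=0$, let
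\[
\mathcal{E}(B)_t=\e^{B^c_t}\prod_{s\leq t}(1+\Delta B_s)\leq\e^{B_t}
\]
be its Dol\'eans-Dade exponential. In discrete time and without supremum, such products appear in \cite{KruseScheutzow}.

\begin{corollary}
Let $c_0=0$ and $\eta(x)=x$, and let $C$ be as in \eqref{eq:hC}. Then
\[
\big\|\mathcal{E}(p\beta A)_T^{-1/p}X_T^*\big\|\pF\leq C\quad\text{under }\Asup,\qquad
\Big\|\sup_{t\leq T}\mathcal{E}(A)_t^{-1}X_t\Big\|\pF\leq C\quad\text{under }\Anosup.
\]
\end{corollary}

\begin{proof}
For $\varphi(x)=\lambda x$, the factor in Lemma \ref{lem:lin} is $K=1/\mathcal{E}(\lambda A)$, and by \eqref{eq:KY} the right-hand side of \eqref{eq:lin} equals $K_tY_t$. We may therefore replace $\Phi_\varphi(Y_t,A_t)$ by $K_tY_t$ in the proof of Theorem \ref{thm:main}, with $\lambda=p\beta$ in part a) and $\lambda=1$ in part b).
\end{proof}

\end{document}
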